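\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Beyond regular variation]{Universal estimates and parabolic Liouville theorems\\ beyond regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $u_t-\Delta u=f(u)$ when the rescalings of $f$ need not approach a power.
For $f$ of extended regular variation, we characterize the validity of the universal singularity estimate.
It holds for all solutions if and only if it holds for the stationary ones and for the space-independent ones,
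and this in turn amounts to superlinearity together with an elliptic Liouville property for the limits of $f$.

We also answer a conjecture of Souplet on entire solutions when $f(s)/s^{p_S}$ is nonincreasing,
$p_S$ being the Sobolev exponent.
If $f$ is strictly subcritical at $0$ and at $\infty$, then nontrivial entire solutions are absent exactly when
$\int^\infty ds/f(s)<\infty$. Without strict subcriticality the conjecture is false in every dimension $n\ge3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with nonnegative solutions of
\begin{equation}\label{eq}
u_t-\Delta u=f(u).
\end{equation}
A solution is called \emph{entire} if it is defined on $\R^n\times\R$. We put $p_S=\frac{n+2}{n-2}$ for $n\ge3$ and
$p_S=\infty$ for $n\le2$, and our standing hypothesis is
\begin{equation}\label{pos}
f\in C([0,\infty)),\qquad f>0\ \text{ on }(0,\infty).
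\end{equation}
The model result is due to Quittner \cite{Q}. Its stationary case goes back to Gidas and Spruck \cite{GS}, and the
range $p<p_B:=n(n+2)/(n-1)^2$ to Bidaut-V\'eron \cite{BV}.

\medskip
\noindent{\bf Theorem A.} {\it If $f(s)=s^p$ with $1<p<p_S$, then every entire solution of \eqref{eq} is zero.}
\medskip

Pol\'a\v cik, Quittner and Souplet \cite{PQS1,PQS2} showed how such a theorem yields bounds that are independent of the
solution. Souplet \cite{S} carried their method over to regularly varying nonlinearities. His main theorem reads as
follows, $d$ being the parabolic distance.

\medskip
\noindent{\bf Theorem B.} {\it Let $1<p<p_S$ and suppose that $f(\lambda s)/f(\lambda)\to s^p$ as $\lambda\to\infty$, for
each $s>0$. Then every solution of \eqref{eq} in a cylinder $D=\Omega\times(0,T)$ satisfies
\begin{equation}\label{U}
\frac{f(u(X))}{u(X)}\le C(n,f)\bigl(1+d^{-2}(X,\partial D)\bigr)\quad\text{whenever }u(X)\ge1.
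\end{equation}
If $\Omega$ is uniformly $C^2$ and $u=0$ on $\partial\Omega\times(0,T)$, then
\begin{equation}\label{UD}
\frac{f(u)}{u}\le C(n,f,\Omega)\bigl(1+t^{-1}+(T-t)^{-1}\bigr)\quad\text{wherever }u\ge1.
\end{equation}}

The hypothesis of Theorem B forces every blow-up limit to solve the pure power equation. For stationary solutions a much
more flexible Liouville theorem is available, due to Li and Zhang \cite{LZ}.

\medskip
\noindent{\bf Theorem C.} {\it Let $n\ge3$, let $g$ be locally bounded on $(0,\infty)$ and let $s^{-p_S}g(s)$ be
nonincreasing. If $-\Delta v=g(v)$ has a nonconstant, positive, continuous and superharmonic solution in $\R^n$, then
$g(s)=cs^{p_S}$ on $(0,\sup v)$ for some $c>0$.}
\medskip

Thus \eqref{eq} has no positive steady state in $\R^n$ if $s^{-p_S}f(s)$ is nonincreasing and not constant near $0$.
It was conjectured in \cite[Section 1]{S} that nontrivial entire solutions do not exist either, provided $f$ is suitably
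superlinear at $\infty$. This was proved there, under further conditions, with an exponent $p<p_B$ in place of $p_S$.
The best later result that we know of is by Quittner and Souplet \cite[Theorem 2.1]{QSp}. It also covers gradient systems,
and in our setting it says the following.

\medskip
\noindent{\bf Theorem D.} {\it Let $f$ be locally H\"older continuous and regularly varying at $0$ with index in $(1,p_S)$.
Suppose that on each interval $[0,M]$ we have $sf(s)\ge(2+\eta)\int_0^sf$ for some $\eta>0$. If \eqref{eq} has no positive
bounded steady state in $\R^n$, then every bounded entire solution is zero.}
\medskip

Theorems B and D both require the rescalings of $f$ to converge to a power. Our first aim is to remove this requirement.
For a class of nonlinearities containing all regularly varying functions and all functions with $sf'/f$ bounded, we give a
condition that is necessary and sufficient for \eqref{U} (Theorem \ref{T1}).

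Our second aim is to decide the conjecture. We prove it when $f$ is strictly subcritical at $0$ and $\infty$, and we find
that the right superlinearity condition is exactly $\int^\infty ds/f<\infty$ (Theorem \ref{T3}). In full generality we
disprove it (Theorem \ref{T5}).

Section \ref{SNot} fixes the terminology and Sections \ref{SUE}--\ref{SL} contain the statements. The method is outlined in
Section \ref{SId} and carried out in Sections \ref{SCore}--\ref{SCe}.

\section{Notation and definitions}\label{SNot}

\subsection{Solutions}
We write $\cL=\partial_t-\Delta$, $X=(x,t)$ and $d((x,t),(y,\tau))=\max(|x-y|,|t-\tau|^{1/2})$. The open ball of radius $R$
for this distance is $Q_R(X)$, and $Q_R=Q_R(0)$. Solutions are nonnegative and strong: they lie in $W^{2,1;q}_{loc}$ for all
finite $q$, and are continuous up to the boundary when a boundary condition is present. We set
$$F(s)=\int_0^sf(z)\,dz,\qquad f_\lambda(s)=\frac{f(\lambda s)}{f(\lambda)},\qquad
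r_0(s)=\Bigl(\frac{s}{f(s)}\Bigr)^{1/2},\qquad r(s)=\inf_{0<z\le s}r_0(z),$$
and $r(0)=r(0+)\le\infty$. A function $g$ has \emph{property} (E) if $-\Delta v=g(v)$ has no positive bounded solution
in $\R^n$. For $n\le2$ every $g$ satisfying \eqref{pos} has this property, because positive superharmonic functions are
constant.

\subsection{Nonlinearities}
In the following definitions all limits are taken at $\infty$ (resp.\ at $0$). At that end, $f$ is said to

\smallskip
$\bullet$ have \emph{extended regular variation} if $f/f_*\to1$ for some positive, locally Lipschitz function $f_*$ on
$(0,\infty)$ such that $sf_*'(s)/f_*(s)$ is bounded (cf.\ \cite[Chapter 2]{BGT});

$\bullet$ be \emph{superlinear} if $\liminf_\lambda f_\lambda(\Lambda)>\Lambda$ for some $\Lambda>1$;

$\bullet$ be \emph{subcritical} if $\limsup_\lambda f_\lambda(\Lambda)<\Lambda^{p_S}$ for some $\Lambda>1$.

\smallskip\noindent
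By Karamata's representation \cite[Section 1.3]{BGT}, regular variation with index $m$ is the case where $sf_*'/f_*\to m$.
Let $J=[1,\infty)$ (resp.\ $J=(0,M]$, with any $M>0$). If $f$ has extended regular variation, then iteration shows that
superlinearity and subcriticality are respectively equivalent to
\begin{align}
f(s')&\ge c\,(s'/s)^\ell f(s)\quad\text{for $s\le s'$ in $J$, with some $\ell>1$, $c>0$,}\label{low}\\
f(s')&\le C(s'/s)^pf(s)\quad\text{for $s\le s'$ in $J$, with some $p\in(1,p_S)$, $C>0$.}\label{up}
\end{align}
The second equivalence also holds if $s^{-q}f(s)$ is nonincreasing for some $q$.

\subsection{Limit nonlinearities}
Let $\cG_\infty(f)$ (resp.\ $\cG_0(f)$) be the set of all locally uniform limits on $(0,\infty)$ of sequences $f_{\lambda_k}$
with $\lambda_k\to\infty$ (resp.\ $\lambda_k\to0$).

A family $\cG$ of positive, locally Lipschitz functions on $(0,\infty)$ is called \emph{admissible} if it is closed under
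locally uniform limits and under $g\mapsto g_\lambda$ for all $\lambda>0$, and if there are $b,c>0$ and $\ell>1$ such that
\begin{equation}\label{adm}
g(1)=1,\qquad|sg'(s)|\le b\,g(s),\qquad g(s')\ge c\,(s'/s)^\ell g(s)\qquad(g\in\cG,\ 0<s\le s').
\end{equation}
Such a family is compact. We extend its members by $0$ to $(-\infty,0]$. They are then locally Lipschitz on $\R$, with
Lipschitz constant $O(\delta^{\ell-1})$ on $(-\infty,\delta]$ as $\delta\to0$.

If $f$ is superlinear and has extended regular variation at $\infty$ (resp.\ $0$), then $\cG_\infty(f)$ (resp.\ $\cG_0(f)$) is
admissible. Moreover, by Ascoli's theorem and \eqref{low}, every sequence $f_{\lambda_k}$ as above has a subsequence that
converges uniformly on bounded subsets of $[0,\infty)$.

\section{Universal estimates: a necessary and sufficient condition}\label{SUE}

Our main theorem says that \eqref{U} can fail only for an elliptic reason or for an ODE reason.

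\begin{thm}\label{T1}
Assume \eqref{pos}. Let $f$ have extended regular variation at $\infty$ and let $f(s)/s\to\infty$ as $s\to\infty$. The
following are equivalent.
\begin{itemize}
\item[(a)] Estimate \eqref{U} holds for all $D=\Omega\times(0,T)$ and all solutions of \eqref{eq} in $D$.
\item[(b)] It holds for all solutions independent of $t$ and for all solutions independent of $x$.
\item[(c)] $f$ is superlinear at $\infty$ and every $g\in\cG_\infty(f)$ has property {\rm(E)}.
\end{itemize}
Under these conditions $f$ is subcritical at $\infty$, and \eqref{UD} holds for the Dirichlet problem in every uniformly
$C^2$ domain.
\end{thm}

Theorem C turns this into an explicit criterion.

\begin{cor}\label{C1}
Let $f$ be as in Theorem \ref{T1}. If $n\ge3$, assume also that $\limsup_{s\to\infty}sf_*'(s)/f_*(s)\le p_S$. Then
\eqref{U} holds if and only if $f$ is superlinear and subcritical at $\infty$. In particular, \eqref{U} and \eqref{UD} hold
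whenever
$$1<\liminf_{s\to\infty}\frac{sf_*'(s)}{f_*(s)}\le\limsup_{s\to\infty}\frac{sf_*'(s)}{f_*(s)}<p_S.$$
\end{cor}

Theorem B is the case where the lower and upper limits agree. If the bounds on $sf'/f$ hold for all $s$, we also obtain
decay estimates, with a constant that depends on these bounds only.

\begin{thm}\label{T2}
Assume \eqref{pos} and let $1<\ell\le p<p_S$. If $s^{-\ell}f(s)$ is nondecreasing and $s^{-p}f(s)$ is nonincreasing, then
every solution of \eqref{eq} in $D=\Omega\times(0,T)$ satisfies
$$f(u(X))\le C(n,\ell,p)\,u(X)\,d^{-2}(X,\partial D),\qquad X\in D.$$
\end{thm}

\noindent{\it Example 1.} Let $f(s)=s^me^{a\sin(\log s)}$ with $1<m<p_S$ and $0<a\le p_S-m$. Then \eqref{U} and \eqref{UD}
hold, although no element of $\cG_\infty(f)$ is a power.

\smallskip
\noindent{\it Example 2.} Let $f(s)=s^{m+a\sin h(s)}$, where $h(s)=\log\log(3+s+s^{-1})$, $1<m<p_S$ and $0<a<m-1$. In
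\cite{S} this function is treated for $a$ small, with no explicit bound on $a$. Since
$sf'/f=m+a(\sin h+\cos h)+o(1)$ at $\infty$, we have $\cG_\infty(f)=\{s^\mu:|\mu-m|\le a\sqrt2\}$. Hence \eqref{U} holds if
and only if $a\sqrt2<\min(m-1,p_S-m)$.

\begin{rem}
{\bf Earlier results.} Outside regular variation, the estimates of \cite{S} require either a small perturbation of a power, or
growth at most $s^{(n+2)/n}$ in the parabolic case. The estimates of \cite{QSp} concern regularly varying equations and systems.
Condition (c) involves no parabolic equation, so any elliptic Liouville theorem may be used to check it, for instance those of
\cite{QSe,JS}.
\end{rem}

\section{Parabolic Liouville theorems}\label{SL}

The next theorem is the parabolic counterpart of Theorem C. The function $f$ need not be monotone or H\"older continuous, and
no superlinearity is required at $0$.

\begin{thm}\label{T3}
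Assume \eqref{pos} and $f(0)=0$, and let $s^{-q}f(s)$ be nonincreasing for some finite $q\in(1,p_S]$.

{\rm(i)} If $f$ is subcritical at $0$, then every bounded entire solution of \eqref{eq} is zero.

{\rm(ii)} Let $f$ be subcritical at $0$ and at $\infty$, as is automatic when $q<p_S$. Then every entire solution of
\eqref{eq} is zero if and only if
\begin{equation}\label{Osg}
\int_1^\infty\frac{ds}{f(s)}<\infty.
\end{equation}
\end{thm}

Without monotonicity of $s^{-q}f(s)$ we have the following extension of Theorem D.

\begin{thm}\label{T4}
Assume \eqref{pos}, and let $f$ be superlinear and have extended regular variation at $0$. If $f$ and all $g\in\cG_0(f)$ have
property {\rm(E)}, then every bounded entire solution of \eqref{eq} is zero.
\end{thm}

In Theorem \ref{T3}(ii), subcriticality cannot be replaced by strict monotonicity of $s^{-p_S}f(s)$.

\begin{thm}\label{T5}
Let $n\ge3$ and $f(s)=s^{p_S}(1+\eps^2e^{-s})$, where $0<\eps\le\eps_0(n)$. Then \eqref{eq} has a positive, radial,
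classical entire solution. It is bounded on $\R^n\times[-T,T]$ for each $T$, and unbounded as $t\to-\infty$.
\end{thm}

For this $f$ the quotient $s^{-p_S}f(s)$ is strictly decreasing, so there is no positive steady state. Also
$sf'/f\ge p_S-\eps^2>1$. The conjecture of \cite{S} is therefore false as stated.

\begin{rem}
(i) {\bf Earlier results.} For $n=1$ and locally Lipschitz $f$, bounded positive entire solutions were excluded in \cite{P}.
Further results for exponents up to $n/(n-2)$ are in \cite{QSp}. For the pure power $s^{p_S}$ and $n\ge7$, positive ancient
solutions that concentrate as $t\to-\infty$ were constructed by gluing in \cite{SWZ}. That equation, unlike ours, has positive
steady states.

(ii) {\bf What remains open.} The solution in Theorem \ref{T5} is unbounded. We do not know whether Theorem \ref{T3}(i) remains
true when $s^{-p_S}f(s)$ is merely nonincreasing and not constant near $0$.
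\end{rem}

\section{Ideas of the proofs}\label{SId}

As in \cite{S}, the length attached to the height $s$ is $r_0(s)$, and $r$ is its monotone envelope. The energy of a bump of
height $s$ and width $r(s)$ is of order
$$e(s)=s^2r(s)^{n-2}.$$
If no limit equation has a steady state, every such bump must dissipate a fixed fraction of its energy nearby. This use of the
elliptic Liouville theorem comes from Giga and Kohn \cite{GK} and, combined with doubling, from \cite[Lemma 6]{Q}.

In \cite{Q,QSp} it enters a bootstrap in similarity variables, which needs a limiting exponent. We instead express it as an
inequality valid at every point, \eqref{key}, and integrate it. The part of the energy located where $u$ is large is then
absorbed in the ordinary local energy inequality. No exponent is singled out, and for $f(s)=s^p$ one gets a short derivation of
Theorem A from \cite{GS}. A different route to bounds on $\int_{Q_R}u_t^2$, through local Pohozaev identities and an iteration
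over cylinders, was recently given in \cite{GWY} for the nonlinearity $|x|^\alpha u^p$.

The argument needs $e(s)$ to grow like a power of $s$. For Theorem \ref{T1} this is deduced from property (E), by computing an
area in the phase plane of the radial equation. In Theorem \ref{T5}, on the contrary, $e(s)$ is almost constant. A concentrated
bubble then has so little energy to dissipate that it needs an infinite time to spread out.

\section{A nonexistence criterion}\label{SCore}

We use the doubling lemma of \cite{PQS1} in the following form.

\begin{lem}\label{Ldbl}
Let $k>0$ and let $\varrho$ take values in $(0,\infty]$. Suppose that $\varrho(X)<\infty$ and that $\varrho$ is bounded away from
$0$ in $Q_{2k\varrho(X)}(X)$. Then there is a point $Y$, with $Y=X$ or $\varrho(Y)<\varrho(X)$, such that
$$\varrho\ge\varrho(Y)/2\quad\text{in }\ Q_{k\varrho(Y)}(Y)\subset Q_{2k\varrho(X)}(X).$$
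\end{lem}

\begin{proof}
Put $X_0=X$. As long as possible, choose $X_{j+1}\in Q_{k\varrho(X_j)}(X_j)$ with $\varrho(X_{j+1})<\varrho(X_j)/2$. The sets
$Q_{2k\varrho(X_j)}(X_j)$ decrease, so the process stops. Its last point is $Y$.
\end{proof}

Suppose that $r>0$. For $Y=(y,\tau)$ with $u(Y)>0$, we set
$$\rho_Y=r(u(Y)),\qquad u^Y(x,t)=u(y+\rho_Yx,\tau+\rho_Y^2t)/u(Y).$$

\begin{prop}\label{Core}
Assume \eqref{pos} and $r>0$, and let $u$ be an entire solution of \eqref{eq}. Suppose that, for some $A\ge1$ and some
$\kappa>0$ with $(n-2)\kappa<2$, the following hold.
\begin{itemize}
\item[(H1)] $r(s)\le A(s'/s)^\kappa r(s')$ whenever $0<s\le s'$ are values of $u$.
\item[(H2)] If $u(Y)>0$, $k\ge1$ and $r(u)\ge\rho_Y/2$ in $Q_{2k\rho_Y}(Y)$, then $u^Y\le A$ in $Q_k$.
\item[(H3)] No sequence $u^{Y_k}$ converges locally uniformly to a bounded function independent of $t$.
\end{itemize}
Then $u\equiv0$.
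\end{prop}

\begin{proof}
The function $r$ is nonincreasing and $f(z)\le z/r(s)^2$ for $z\le s$. Hence
\begin{equation}\label{fF}
sf(s)+F(s)\le2s^2/r(s)^2.
\end{equation}
Moreover $e(s)\le Ce(s')$ for any values $0<s\le s'$ of $u$. This is clear if $n\le2$ and follows from (H1) if $n\ge3$.

Let $u(X)>0$ and $k\ge1$. We apply Lemma \ref{Ldbl} to $\varrho=r(u)$, with $2k$ in place of $k$, and then (H2). This gives a
point $Y=Y(X,k)$ such that
\begin{equation}\label{good}
\begin{gathered}
u(Y)\ge u(X),\qquad Q_{k\rho_Y}(Y)\subset Q_{4k\rho_X}(X),\\
u\le Au(Y)\ \text{ and }\ r(u)\ge\rho_Y/2\quad\text{in }Q_{k\rho_Y}(Y).
\end{gathered}
\end{equation}

{\bf Step 1.} {\it Pointwise dissipation inequality.} We claim that there is $K\ge1$ such that
\begin{equation}\label{key}
e(u(X))\le K\int_{Q_{K\rho_X}(X)}u_t^2\qquad\text{whenever }u(X)>0.
\end{equation}
If not, there are points $X_k$ with $\int_{Q_{4k\rho_{X_k}}(X_k)}u_t^2<e(u(X_k))/k$. Let $Y_k=Y(X_k,k)$ and $v_k=u^{Y_k}$. By
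\eqref{good}, we have $0\le v_k\le A$ and $0\le\cL v_k\le4A$ in $Q_k$, and
$$\int_{Q_k}(\partial_tv_k)^2=\frac1{e(u(Y_k))}\int_{Q_{k\rho_{Y_k}}(Y_k)}u_t^2\le\frac{e(u(X_k))}{k\,e(u(Y_k))}\le\frac Ck.$$
By parabolic estimates a subsequence of $v_k$ converges locally uniformly. The limit is bounded and independent of $t$,
contrary to (H3).

\smallskip
{\bf Step 2.} {\it Local energy inequality.} Let $I(R)=\int_{Q_R}u_t^2$. For a cut-off function $\zeta$ we have
$$\int u_t^2\zeta^2=\int\Bigl(\frac12|\nabla u|^2-F(u)\Bigr)(\zeta^2)_t-2\int\zeta u_t\nabla u\cdot\nabla\zeta,$$
so that $I(R)\le CR^{-2}\int_{Q_{2R}}(|\nabla u|^2+F(u))$. Testing the equation with $u\zeta^2$ gives
$\int_{Q_{2R}}|\nabla u|^2\le C\int_{Q_{3R}}(uf(u)+R^{-2}u^2)$. In view of \eqref{fF},
\begin{equation}\label{en}
I(R)\le C(n)R^{-2}\int_{Q_{3R}}u^2\bigl(r(u)^{-2}+R^{-2}\bigr).
\end{equation}

{\bf Step 3.} {\it Absorption.} Assume that $u(X_0)>0$ for some $X_0$. Let $Y=Y(X_0,k)$, where $k$ will be fixed at the end, and
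let $M=u(Y)$. We replace $u$ by $u^Y$ and $f(s)$ by $\rho_Y^2f(Ms)/M$. Then $r(s)$ becomes $r(Ms)/\rho_Y$, and (H1),
\eqref{key}, \eqref{en} persist with the same constants. We now have
\begin{equation}\label{norm}
u(0)=1,\qquad r(1)=1,\qquad u\le A\ \text{ and }\ r(u)\ge1/2\quad\text{in }Q_k.
\end{equation}
All constants below are independent of $k$.

Let $0<\eps\le1/K$, $R\ge1/\eps$ and $\sigma_i=2^{-i}\eps R$. We split $Q_{3R}$ into the sets
$$E_i=Q_{3R}\cap\{\sigma_i/2<r(u)\le\sigma_i\}\quad(i\ge0),\qquad E_*=Q_{3R}\cap\{r(u)>\eps R\}.$$
For $X\in E_i$, \eqref{key} gives $u(X)^2r(u(X))^{-2}\le2^nK\sigma_i^{-n}\int_{Q_{K\sigma_i}(X)}u_t^2$, and
$Q_{K\sigma_i}(X)\subset Q_{4R}$. By Fubini's theorem,
$$\int_{E_i}u^2\bigl(r(u)^{-2}+R^{-2}\bigr)\le2\int_{E_i}u^2r(u)^{-2}\le C(n)K^{n+3}\sigma_i^2\,I(4R).$$
On $E_*$ we have $r(u)>1$, hence $u<1$, and (H1) gives $u\le(A/\eps R)^{1/\kappa}$. We insert these bounds in \eqref{en} and
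sum over $i$. With $\gamma=2/\kappa-(n-2)>0$, the result is
$$I(R)\le C(n)K^{n+3}\eps^2I(4R)+C_\eps R^{-\gamma}.$$
Fixing $\eps$ small enough, we obtain
\begin{equation}\label{it}
I(R)\le4^{-n-1}I(4R)+CR^{-\gamma},\qquad R\ge1/\eps.
\end{equation}

{\bf Step 4.} {\it Conclusion.} Let $R\ge1/\eps$, $j\ge1$ and $k\ge3\cdot4^jR$. By \eqref{en} and \eqref{norm},
$I(4^jR)\le C(4^jR)^n$. By \eqref{key} at the origin, $I(R)\ge1/K$. Iterating \eqref{it} $j$ times, we find
$$1/K\le I(R)\le C4^{-j}R^n+CR^{-\gamma}.$$
This is false if we choose $R$, then $j$, and finally $k$ large.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{SOsg}

Assertion (i) follows from (ii). Indeed, if $u\le M$, we may redefine $f(s)$ for $s>M$ as $f(M)(s/M)^m$ with $1<m<q$.

If \eqref{Osg} fails, consider the solution of $y'=f(y)$, $y(0)=1$, continued backward by $0$ if it reaches $0$. It is a
nontrivial entire solution.

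It remains to assume \eqref{Osg} and to rule out an entire solution $u\not\equiv0$. Note that \eqref{up} holds for all
$0<s\le s'$. Since $u\ge0$ and $\cL u\ge0$, comparison with the heat equation gives
\begin{equation}\label{heat}
u(x,t+\tau)\ge(4\pi\tau)^{-n/2}\int_{\R^n}e^{-|x-y|^2/4\tau}u(y,t)\,dy,\qquad\tau>0.
\end{equation}

{\bf Step 1.} {\it Spreading.} There is $K=K(n,q)$ such that, for $M>0$ and $\rho\ge Kr_0(M)$,
\begin{equation}\label{spr}
u(\cdot,t_0)\ge M/4\ \text{ in }B_\rho(x_0)\quad\Longrightarrow\quad u(\cdot,t_0+\rho^2)\ge M/2\ \text{ in }B_{2\rho}(x_0).
\end{equation}
To see this, take $(x_0,t_0)=0$. By \eqref{heat}, $u\ge c_0M$ in $P=B_{3\rho}\times[\rho^2/2,\rho^2]$, with $c_0=c_0(n)$. At
the points of $P$ where $u\le M$ we thus have
$$\cL u=f(u)\ge c_0^qf(M)\ge c_0^qK^2M\rho^{-2}.$$
Let $\psi=M(t\rho^{-2}-\frac12)\chi(x/\rho)$, where $\chi\in C_c^\infty(B_3)$, $0\le\chi\le1$ and $\chi=1$ on $B_2$. Then
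$\psi\le M/2$ and $\cL\psi\le C(n)M\rho^{-2}$ in $P$, and $\psi$ vanishes on the parabolic boundary of $P$. For $K$ large,
$\cL(u-\psi)\ge0$ on $P\cap\{u<\psi\}$. Hence $u\ge\psi$ in $P$, which proves \eqref{spr}.

\smallskip
{\bf Step 2.} {\it Absence of wide plateaus.} We claim that
\begin{equation}\label{NF}
\inf_{B_{Kr_0(M)}(x_0)}u(\cdot,t_0)<M/4\qquad\text{for all $M>0$ and all $(x_0,t_0)$.}
\end{equation}
Suppose not, and put $M_j=2^jM$, $\rho_j=Kr_0(M_j)$. Assume inductively that $u(\cdot,t_j)\ge M_j/4$ in $B_{\rho_j}(x_0)$. Apply
\eqref{spr} at the level $M_j$ with the radii $\rho_j,2\rho_j,4\rho_j,\dots$, at least once, until the resulting ball contains
$B_{\rho_{j+1}}(x_0)$. This gives $u(\cdot,t_{j+1})\ge M_{j+1}/4$ in $B_{\rho_{j+1}}(x_0)$, with
$0<t_{j+1}-t_j\le\frac43\max(\rho_j^2,\rho_{j+1}^2)$. Since $r_0(s)^2\le2^q\int_s^{2s}dz/f(z)$, condition \eqref{Osg} shows that
$(t_j)$ is bounded. But $u(x_0,t_j)\to\infty$, which contradicts the continuity of $u$.

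By \eqref{heat}, $u(\cdot,t)>0$ everywhere for large $t$. Therefore \eqref{NF} forces $r_0(s)\to\infty$ as $s\to0$. Consequently
$r(s)$ is positive and is attained as a minimum, and \eqref{NF} yields
\begin{equation}\label{NF2}
\inf_{B_{Kr(M)}(x)}u(\cdot,t)<M\qquad\text{for all $M>0$ and all $(x,t)$.}
\end{equation}

{\bf Step 3.} {\it Conditions {\rm(H1)} and {\rm(H2)}.} For $\Lambda\ge1$, \eqref{up} gives
$r_0(z)\le C\Lambda^{(p-1)/2}r_0(\Lambda z)$. Taking the infimum over $z\le s$, we obtain (H1) for all $0<s\le s'$, with
$\kappa=(p-1)/2$. Since $p<p_S$, we have $(n-2)\kappa<2$.

Let $M=u(Y)>0$ and $\rho=r(M)$. By \eqref{heat} with $\tau=\rho^2$ and by \eqref{NF2} at time $t+\rho^2$, we have
$\int_{B_\rho(x)}u(\cdot,t)\le C\rho^nM$ for all $(x,t)$. If $r(u)\ge\rho/2$ in $Q_{2k\rho}(Y)$, then $\cL u\le4\rho^{-2}u$ there.
The mean value inequality for subsolutions gives
$$u(X)\le C\rho^{-n-2}\int_{Q_\rho(X)}u\le CM,\qquad X\in Q_{k\rho}(Y).$$
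This is (H2).

\smallskip
{\bf Step 4.} {\it Condition {\rm(H3)}.} Suppose that $v_k=u^{Y_k}$ converges locally uniformly to a bounded function $v=v(x)$.
With $M_k=u(Y_k)$ we have
$$\cL v_k=g_k(v_k),\qquad0\le g_k(s):=r(M_k)^2f(M_ks)/M_k\le\max(s,s^q).$$
Thus $\Delta v$ is bounded and $v$ is superharmonic. As $v(0)=1$, we get $v>0$. For $0<\theta<1$, \eqref{NF2} at the level
$\theta M_k$ and (H1) show that the infimum of $v_k(\cdot,0)$ over $B_{KA\theta^{-\kappa}}$ is less than $\theta$. Hence
$\inf v=0$ and $v$ is not constant. For $n\le2$ this is already impossible.

Let $n\ge3$. The functions $s^{-p_S}g_k(s)$ are nonincreasing. By Helly's theorem we may assume that $g_k\to g$ at all continuity
points of $g$, where $g\ge0$ is right continuous on $(0,\infty)$ and $s^{-p_S}g(s)$ is nonincreasing. By monotonicity, all
accumulation points of $g_k(v_k(x,t))$ lie between $g(v(x))$ and the left limit $g(v(x)-)$. Hence
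$$g(v)\le-\Delta v\le g(v-)\quad\text{a.e.}$$
The two bounds agree outside countably many level sets of $v$. On each level set $\Delta v=0$ a.e., and so $g(v)=0$ a.e.\ there.
It follows that $-\Delta v=g(v)$ a.e.\ in $\R^n$. By Theorem C, $g(s)=cs^{p_S}$ on $(0,1)$ with $c>0$. This is impossible,
because $g$ inherits \eqref{up}.

Proposition \ref{Core} now gives $u\equiv0$, a contradiction.\qed

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T4}}\label{SMain}

\subsection{Property (E) implies subcriticality}

\begin{lem}\label{Lsub}
Let $\cG$ be an admissible family whose members all have property {\rm(E)}. Then there are $p<p_S$ and $C>0$ such that
$g(s)\le Cs^p$ for all $g\in\cG$ and $s\ge1$.
\end{lem}

\begin{proof}
For $n\le2$ this follows from \eqref{adm}. Let $n\ge3$, $g\in\cG$ and $r_0(s)=(s/g(s))^{1/2}$. All constants, including those
implied by the sign $\asymp$, depend only on $n$ and $\cG$. With $\xi=|x|$, the radial equation is the system
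\begin{equation}\label{ode}
z'=-\xi^{1-n}w,\qquad w'=\xi^{n-1}g(z).
\end{equation}
Its solutions exist for all $\xi>0$, by Gronwall's lemma applied to $\frac12z'^2+\int_0^zg$. The vector field is locally
Lipschitz and divergence free, so the flow preserves area. Since $g=0$ on $(-\infty,0]$, a trajectory that reaches $z=0$ with
$w>0$ afterwards stays in $\{z<0\}$, with $w$ constant.

\smallskip
{\bf Step 1.} {\it Regular solutions.} Let $(z_a,w_a)$ be the regular solution with $z_a(0)=a>0$ and $w_a(0)=0$. By (E), $z_a$ has a
first zero $R(a)$, and $w_a(R(a))>0$. For $a=1$ these two positive numbers depend continuously on $g$, which varies in a compact
set. By scaling it follows that
\begin{equation}\label{Ra}
R(a)\asymp r_0(a),\qquad w_a(R(a))\ge c_1aR(a)^{n-2}.
\end{equation}
Thus $R$ is continuous, $R(0+)=\infty$ and $R(\infty)=0$. Let $a(\rho)$ be the least $a$ with $R(a)=\rho$. This is a decreasing
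function of $\rho$. By \eqref{adm}, $r_0(s)\asymp r_0(s')$ implies $s\asymp s'$, so that
\begin{equation}\label{cmp}
a(2\rho)\asymp a(\rho),\qquad a(R(s))\asymp s.
\end{equation}

{\bf Step 2.} {\it An area estimate.} Put $\mathcal E(\rho)=a(\rho)^2\rho^{n-2}$. We claim that
\begin{equation}\label{area}
\mathcal A(\rho_0):=\int_{\rho_0}^\infty\mathcal E(\rho)\,\frac{d\rho}\rho\le C\mathcal E(\rho_0),\qquad\rho_0>0.
\end{equation}
Let $a_0=a(\rho_0)$. The arc $\Gamma=\{(z_a(\rho_0),w_a(\rho_0)):0\le a\le a_0\}$ is simple, by uniqueness for \eqref{ode}. It joins
the origin to a point $(0,\bar w)$ with $\bar w>0$, and otherwise lies in $\{z>0\}$. Together with the segment
$\Gamma'=\{0\}\times[0,\bar w]$ it bounds a Jordan domain $\mathcal J\subset\{z>0\}$. On $\Gamma$ we have $0\le z\le a_0$ and
$0\le w\le Cg(a_0)\rho_0^n\le Ca_0\rho_0^{n-2}$. Hence $|\mathcal J|\le C\mathcal E(\rho_0)$.

Consider the connected set
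$$S=\{(\rho,w):\ \rho>\rho_0,\ 0<w<c_1a(\rho)\rho^{n-2}\}.$$
For $(\rho,w)\in S$, let $\Theta(\rho,w)$ be the position at $\xi=\rho_0$ of the trajectory that passes through $(0,w)$ at
$\xi=\rho$. The set $\Theta(S)$ misses $\Gamma'$, because trajectories starting on $\Gamma'$ are either zero or remain in $\{z<0\}$.
It also misses $\Gamma$. Indeed, if $z_a(\rho)=0$ with $a>0$, then $\rho=R(a)$ and $a\ge a(\rho)$, so that
$w_a(\rho)\ge c_1a(\rho)\rho^{n-2}$ by \eqref{Ra}.

Fix $w>0$ small and let $\rho\downarrow\rho_0$. Then $\Theta(\rho,w)$ approaches an inner point of $\Gamma'$ from the side $z>0$, so it
eventually lies in $\mathcal J$. By connectedness, $\Theta(S)\subset\mathcal J$.

For $\rho<\rho_1$, the flow from $\rho_0$ to $\rho_1$ sends $\Theta(\rho,w)$ to $(-w\int_\rho^{\rho_1}\xi^{1-n}d\xi,\,w)$. As a
function of $(\rho,w)$ this is injective, with Jacobian $w\rho^{1-n}$. Letting $\rho_1\to\infty$, we get
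$$|\mathcal J|\ge|\Theta(S)|=\int_Sw\rho^{1-n}\,dw\,d\rho=\tfrac12c_1^2\mathcal A(\rho_0),$$
which proves \eqref{area}.

\smallskip
{\bf Step 3.} {\it Conclusion.} By \eqref{area}, $\rho\mathcal A'(\rho)\le-\delta\mathcal A(\rho)$ a.e., for some $\delta>0$. Thus
$\rho^\delta\mathcal A(\rho)$ is nonincreasing. Also $\mathcal A\asymp\mathcal E$, by \eqref{area} and \eqref{cmp}. For large $s$ we have
$R(s)\le R(1)\asymp1$, and therefore
$$c\le R(s)^\delta\mathcal E(R(s))\le Cs^2r_0(s)^{n-2+\delta}.$$
This is the assertion, with $p=1+4/(n-2+\delta)$.
\end{proof}

\subsection{Liouville theorems in the whole space and in a half-space}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $u\le M$ be an entire solution. By Lemma \ref{Lsub}, for large $\Lambda$,
\begin{equation}\label{subc}
\limsup_{\lambda\to0}f_\lambda(\Lambda)=\max_{g\in\cG_0(f)}g(\Lambda)<\Lambda^{p_S}.
\end{equation}
Hence both \eqref{low} and \eqref{up} hold on $(0,M]$. For $0<s\le s'\le M$ it follows that
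$$c\,r_0(s)\le r(s)\le r_0(s),\qquad c\,(s'/s)^{(\ell-1)/2}\le r(s)/r(s')\le C(s'/s)^{(p-1)/2}.$$
This gives (H1) and (H2).

Suppose that $v_k=u^{Y_k}$ converges locally uniformly to a bounded function $v=v(x)$, and let $M_k=u(Y_k)$. Then
$\cL v_k=\theta_kf_{M_k}(v_k)$ with $\theta_k=r(M_k)^2/r_0(M_k)^2\in[c,1]$. Passing to a subsequence, we get $-\Delta v=\theta g(v)$,
where $\theta>0$ and either $g\in\cG_0(f)$ or $g=f_\lambda$ for some $\lambda>0$. Since $v(0)=1$, we have $v>0$. After a change of
scale this contradicts (E). So (H3) holds, and Proposition \ref{Core} gives $u\equiv0$.
\end{proof}

\begin{lem}\label{Lhalf}
Let $\cG$ be as in Lemma \ref{Lsub} and let $g\in\cG$. Then $\cL v=g(v)$ has no nontrivial bounded entire solution. Nor does it have a
nontrivial bounded solution in $\{x_1>0\}\times\R$ that vanishes for $x_1=0$.
\end{lem}

\begin{proof}
The first assertion follows from Theorem \ref{T4}, since $\cG_0(g)\subset\cG$. For the second, it suffices to show that a nontrivial
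bounded solution $v$ is nondecreasing in $x_1$, for then its limit as $x_1\to\infty$ contradicts the first assertion. We use the
moving plane argument of \cite{Dan,PQS2}, which we recall because $g$ is only Lipschitz. By the strong maximum principle and
uniqueness, every such $v$ is positive for $x_1>0$.

In the strip $\{0<x_1<\mu\}\times\R$, let $z_\mu=v(2\mu-x_1,x',t)-v(x,t)$. Then $\cL z_\mu=c_\mu z_\mu$, where $c_\mu$ is a bounded
difference quotient of $g$, and $z_\mu\ge0$ on the boundary. We have
\begin{equation}\label{MP}
z_\mu\ge0\quad\text{provided that}\quad c_\mu\le\mu^{-2}\ \text{ on }\{z_\mu<0\}.
\end{equation}
Indeed, comparison gives $-z_\mu\le Ce^{-3(t-t_0)/\mu^2}\cos(2x_1/\mu-1)$ for $t>t_0$, and we let $t_0\to-\infty$.

In particular $z_\mu\ge0$ for small $\mu$. Suppose that $\mu^*=\sup\{\mu:z_{\mu'}\ge0\text{ for all }\mu'\le\mu\}$ is finite. Choose
$\delta>0$ such that the Lipschitz constant of $g$ on $[0,\delta]$ is at most $(\mu^*+1)^{-2}$. By \eqref{MP}, there are
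$\mu_k\downarrow\mu^*$ and points $X_k$ with $z_{\mu_k}(X_k)<0$ and $v(X_k)\ge\delta$. We translate $v$ in $(x',t)$ so that $X_k$ lies
on the $x_1$-axis, and pass to a limit $\tilde v$, with local uniform convergence of the gradients.

The solution $\tilde v$ is nontrivial, hence positive, and $\tilde z_{\mu^*}\ge0$. The strong maximum principle and Hopf's lemma give
$\tilde z_{\mu^*}>0$ for $0\le x_1<\mu^*$, and $\partial_1\tilde z_{\mu^*}<0$ for $x_1=\mu^*$. Since $z_{\mu_k}=0$ for $x_1=\mu_k$, this
is incompatible with $z_{\mu_k}(X_k)<0$. Hence $z_\mu\ge0$ for all $\mu$, which is the required monotonicity.
\end{proof}

\subsection{The universal estimates}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (a) implies (b).

\smallskip
{\bf Step 1.} {\it {\rm(c)} implies {\rm(a)} and the final assertions.} Subcriticality follows from Lemma \ref{Lsub}, as in
\eqref{subc}. The estimates follow from Lemma \ref{Lhalf} by the rescaling argument of \cite{PQS2,S}, as we now check.

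If (a) fails, there are solutions $u_k$ in cylinders $D_k$ and points $X_k$ such that $\varrho_k:=r_0(\max(u_k,1))$ satisfies
$3k\varrho_k(X_k)<\min(1,d(X_k,\partial D_k))$. Let $Y_k=(y_k,\tau_k)$ be given by Lemma \ref{Ldbl}, and let $M_k=u_k(Y_k)$ and
$\rho_k=\varrho_k(Y_k)$. Since $\rho_k\to0$, we have $M_k\to\infty$, and $\rho_k=r_0(M_k)$ for large $k$. The function
$$v_k(x,t)=M_k^{-1}u_k(y_k+\rho_kx,\tau_k+\rho_k^2t)$$
solves $\cL v_k=f_{M_k}(v_k)$ in $Q_k$, and $v_k(0)=1$. The bound $\varrho_k\ge\rho_k/2$ and \eqref{low} give $v_k\le C$ in $Q_k$.
A subsequence converges to a nontrivial bounded entire solution of $\cL v=g(v)$ with $g\in\cG_\infty(f)$. This contradicts Lemma
\ref{Lhalf}.

For \eqref{UD}, we extend $u_k$ by $0$ outside $\Omega$ and select $Y_k$ in the same way in $\R^n\times(0,T_k)$. If
$\operatorname{dist}(y_k,\partial\Omega)/\rho_k$ is unbounded, we conclude as before. Otherwise, along a subsequence, the rescaled
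domains converge to a half-space. The $L^q$ estimates up to the boundary then produce a nontrivial bounded solution of the
Dirichlet problem in this half-space, which again contradicts Lemma \ref{Lhalf}.

\smallskip
{\bf Step 2.} {\it {\rm(b)} implies superlinearity.} Let $H(s)=\int_s^\infty dz/f(z)\le\infty$. The solution of $y'=f(y)$, $y(0)=1$,
takes a value $s\ge2$ at a time bounded away from $0$, and then exists for a further time $H(s)$. So \eqref{U} with $\Omega=\R^n$
gives $f(s)/s\le C(1+1/H(s))$. Since $f(s)/s\to\infty$, we deduce that for large $s$
$$H(s)\le C_1r_0(s)^2=-C_1sH'(s).$$
Therefore $H(\Lambda s)\le\Lambda^{-1/C_1}H(s)$ for $\Lambda\ge1$. Extended regular variation gives
$r_0(s)^2\le C\int_s^{2s}dz/f\le CH(s)$. Hence $r_0(\Lambda s)^2\le C\Lambda^{-1/C_1}r_0(s)^2$ for large $s$, and $f$ is superlinear
at $\infty$.

\smallskip
{\bf Step 3.} {\it {\rm(b)} implies property {\rm(E)}.} Let $g=\lim f_{\lambda_k}$ with $\lambda_k\to\infty$, and let $v$ be a positive
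bounded solution of $-\Delta v=g(v)$ in $\R^n$. Fix $R>0$. We shall approximate $v$ on $B_R$ by solutions of
$-\Delta w=f_{\lambda_k}(w)$.

Let $\mathcal C=(-2R,2R)^n$ and $\|h\|_\tau=\|e^{-\tau x_1}h\|_{L^2(\mathcal C)}$ for $\tau>0$. We use the right inverse of the
Laplacian introduced by H\"ahner \cite{Ha}. The functions
$$e_\eta=e^{\tau x_1+i\eta\cdot x},\qquad\eta\in\tfrac\pi{2R}\bigl(\mathbb Z^n+(\tfrac12,0,\dots,0)\bigr),$$
form an orthogonal basis for $\|\cdot\|_\tau$. Define $Pe_\eta=(|\eta|^2-\tau^2-2i\tau\eta_1)^{-1}e_\eta$. Then $P$ preserves real
functions, is bounded from $L^2(\mathcal C)$ to $H^2(\mathcal C)$, and satisfies $-\Delta Ph=h$. As $|\eta_1|\ge\pi/4R$, we have
$\|Ph\|_\tau\le\frac{2R}{\pi\tau}\|h\|_\tau$.

Choose a compact interval in $(0,\infty)$ whose interior contains $v(\overline{\mathcal C})$. Let $\tilde g_k,\tilde g$ agree with
$f_{\lambda_k},g$ on this interval, and extend them continuously by constants. Then $\tilde g$ is globally Lipschitz and
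$\eps_k=\sup|\tilde g_k-\tilde g|\to0$. For a fixed large $\tau$, the continuous compact map
$$\Phi_k(\phi)=P\bigl[\tilde g_k(v+\phi)-\tilde g(v)\bigr]$$
satisfies $\|\Phi_k(\phi)\|_\tau\le\frac12\|\phi\|_\tau+C\eps_k$. By Schauder's theorem it has a fixed point $\phi_k$ with
$\|\phi_k\|_\tau\le2C\eps_k$. Since $\Delta\phi_k$ is uniformly bounded, interior estimates give $\phi_k\to0$ uniformly on $B_R$. For
large $k$, the function $w_k=v+\phi_k$ is therefore a positive solution of $-\Delta w_k=f_{\lambda_k}(w_k)$ in $B_R$.

Let $\rho_k=r_0(\lambda_k)$, which tends to $0$. Then $\lambda_kw_k(x/\rho_k)$ is a stationary solution of \eqref{eq} in
$B_{R\rho_k}\times(0,2)$. Estimate \eqref{U} at the point $(0,1)$ reads
$$f_{\lambda_k}(w_k(0))/w_k(0)\le C(n,f)(\rho_k^2+R^{-2}).$$
Letting $k\to\infty$ and then $R\to\infty$, we get $g(v(0))=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
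Necessity is part of Theorem \ref{T1}. For sufficiency we check property (E) when $n\ge3$. If $g\in\cG_\infty(f)$, then
$s^{-p_S}g(s)$ is nonincreasing and $g$ satisfies \eqref{up} on $(0,\infty)$. So $g$ is not a multiple of $s^{p_S}$ near $0$, and
Theorem C applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The functions $g$ that satisfy the hypotheses and have $g(1)=1$ form an admissible family $\cG$. They have property (E), by Theorem C
if $n\ge3$. If the assertion fails, there are nonlinearities $f^k$, solutions $u_k$ and points $X_k$ with
$3k\varrho_k(X_k)<d(X_k,\partial D_k)$. Here $\varrho_k=(u_k/f^k(u_k))^{1/2}$, with $\varrho_k=\infty$ where $u_k=0$. We rescale as in
Step 1 above. The functions $v_k$ are bounded by $4^{1/(\ell-1)}$ in $Q_k$, and the rescaled nonlinearities $(f^k)_{M_k}$ lie in the
compact set $\cG$. In the limit we contradict Lemma \ref{Lhalf}.
\end{proof}

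\section{Proof of Theorem \ref{T5}}\label{SCe}

We combine modulation and shooting near the ground state, which are standard tools (see e.g.\ \cite{CMR}), with a slow motion estimate
obtained from the energy, in the spirit of \cite{BK}. In this section $p=p_S$, $\nu=\min(1,p-1)$ and $h(s)=\eps^2s^pe^{-s}$. The
constants $c,C$ depend only on $n$, and $\eps$ is small.

\smallskip
{\bf Step 1.} {\it Coordinates near the bubbles.} Let $\mathcal H$ be the space of radial functions $\phi\in L^{p+1}(\R^n)$ with
$\|\phi\|:=\|\nabla\phi\|_2<\infty$. Write $\phi_{[\lambda]}(x)=\lambda^{-(n-2)/2}\phi(x/\lambda)$ and
$\mathcal S=\frac{n-2}2+y\cdot\nabla$, and set
$$U(y)=\Bigl(1+\frac{|y|^2}{n(n-2)}\Bigr)^{-\frac{n-2}2},\qquad Z=\mathcal SU,\qquad W=U^{p-1}Z,\qquad L=\Delta+pU^{p-1}.$$
Then $-\Delta U=U^p$, $LZ=0$, $\int UW=0$ and $\int ZW>0$.

By \cite{Rey,BE}, the form $\mathcal B(\phi)=\int(|\nabla\phi|^2-pU^{p-1}\phi^2)$ has Morse index one, and its kernel in $\mathcal H$ is
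spanned by $Z$. So there are $\mu>0$ and a positive, radial, exponentially decaying $\Psi$ with $L\Psi=\mu\Psi$ and $\int Z\Psi=0$. On
$\{\int\phi\Psi=0\}$ the form $\mathcal B$ is nonnegative and vanishes only on multiples of $Z$. As its potential term is compact, it
follows that
\begin{equation}\label{coer}
\mathcal B(\phi)\ge c\|\phi\|^2-Ca^2\quad\text{if $\phi\in\mathcal H$ and $\textstyle\int\phi W=0$},\qquad\text{where }a=\int\phi\Psi.
\end{equation}
For a small $\sigma=\sigma(n)$, let
$$\mathcal T=\bigl\{(U+\phi)_{[\lambda]}:\ \lambda>0,\ \phi\in\mathcal H,\ \textstyle\int\phi W=0,\ \|\phi\|<\sigma\bigr\}.$$
By the implicit function theorem and scaling, $\mathcal T$ is open in $\mathcal H$ and contains a uniform neighborhood of
$\{U_{[\lambda]}:\lambda>0\}$. The parameters $\lambda,\phi,a$ are well defined continuous functions on $\mathcal T$.

Put $\omega=\omega(\lambda)=(\lambda/(1+\lambda))^{n/4}$. We have $U_{[\lambda]}\le C(\sqrt\lambda/|x|)^{n-2}$, and $U_{[\lambda]}\ge c$
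on $B_{\sqrt\lambda}$ if $\lambda\le1$. Consequently
\begin{equation}\label{om}
\int\min(U_{[\lambda]},1)^{p+1}\le C\omega^2\quad(\lambda>0),\qquad\|U_{[\lambda]}\|_{L^2(B_1)}\ge c\,\omega\quad(\lambda\le1).
\end{equation}
For nonnegative $u\in\mathcal H$, define the energy drop
$$\delta(u)=\frac1n\|U\|^2-\int\Bigl(\frac12|\nabla u|^2-F(u)\Bigr).$$
Note that $\int_0^sh\le C\eps^2\min(s,1)^{p+1}$. For $u\in\mathcal T$, Taylor's formula and \eqref{om} give
$\delta(u)\le-\frac12\mathcal B(\phi)+C\|\phi\|^{2+\nu}+C\eps^2\omega^2$. By \eqref{coer} and the smallness of $\sigma$,
\begin{equation}\label{drop}
\delta(u)+c\|\phi\|^2\le C(a^2+\eps^2\omega^2).
\end{equation}

{\bf Step 2.} {\it Trapped solutions.} Fix $\lambda_0\in(0,1)$ and let $\theta_0=\eps\,\omega(\lambda_0)/\int U\Psi$. For
$|\theta|\le\theta_0$, let $u$ be the maximal classical solution of \eqref{eq} in $L^\infty(\R^n)$ with
$u(0)=(1+\theta)U_{[\lambda_0]}$. Since $\Delta u(0)$ and $f(u(0))$ lie in $L^2$, the function $u-u(0)$ is continuous in $H^2$ and $C^1$
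in $L^2$. The solution depends continuously on $\theta$ in $\mathcal H\cap L^\infty$. The function $\delta(t)=\delta(u(t))$ satisfies
\begin{equation}\label{diss}
\delta'(t)=\|u_t(t)\|_2^2,\qquad\delta(0)>0,
\end{equation}
the latter because $h>0$ and $\frac12z^2-\frac1{p+1}z^{p+1}\le\frac1n$ for $z\ge0$.

Let $\alpha=a/(\eps\omega)$, so that $\alpha(0)=\theta/\theta_0$. We call $u$ \emph{trapped} as long as $u(t)\in\mathcal T$ and
$|\alpha|\le1$. During this time, \eqref{drop} and \eqref{diss} give
\begin{equation}\label{trap}
\|\phi\|\le C\eps\omega,\qquad0<\delta(0)\le\delta(t)\le C\eps^2\omega^2.
\end{equation}
In particular $\lambda(t)$ is bounded away from $0$, with a bound depending on $u(0)$.

Let $C_0=\max(2,4^{p-1})$. We claim that if $u$ is trapped and $\lambda\ge\lambda_1$ on $[t_1,t_2]$, where $0<t_2-t_1\le\lambda_1^2$, then
\begin{equation}\label{sup}
(t_2-t_1)\|u(t_2)\|_\infty^{p-1}\le C_0.
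\end{equation}
Otherwise, let $t^*$ maximize $(t-t_1)\|u(t)\|_\infty^{p-1}$ over $[t_1,t_2]$, and let $M=\|u(t^*)\|_\infty$. Then
$M\ge4\|U_{[\lambda(t^*)]}\|_\infty$, and $u^{p-1}\le2M^{p-1}$ for $t^*-M^{1-p}\le t\le t^*$. The gradient estimate for the heat equation
shows that $u(t^*)\ge M/2$ on a ball of radius $cM^{-(p-1)/2}$. On this ball $u-U_{[\lambda]}\ge M/4$, so $\|\phi(t^*)\|_{p+1}\ge c$.
This contradicts \eqref{trap}.

Thus a trapped solution can neither blow up nor leave $\mathcal T$. It can cease to be trapped only through $|\alpha|=1$.

\smallskip
{\bf Step 3.} {\it Shooting.} The functions $\lambda(t)$ and $a(t)$ are $C^1$. With $\beta=\lambda\lambda'$, the equation reads
$$\lambda^2\phi_t=L\phi+\mathcal N+\beta(Z+\mathcal S\phi),\qquad
\mathcal N=(U+\phi)^p-U^p-pU^{p-1}\phi+\lambda^{\frac{n+2}2}h(u(\lambda y,t)).$$
While $u$ is trapped, \eqref{om}, \eqref{trap} and the bound $h(s)\le C\eps^2\min(s,1)^p$ yield
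$$\|\mathcal N\|_{(p+1)/p}\le C\|\phi\|^{1+\nu}+C\eps^2\omega^{2p/(p+1)}\le C\eps^{1+\nu}\omega.$$
We test the equation with $W=O(|y|^{-n-2})$. Since $\int\phi W=0$ and $\int ZW>0$, we get $|\beta|\le C\eps\omega$. Testing with $\Psi$
then gives $\lambda^2a'=\mu a+O(\eps^{1+\nu}\omega)$. As $0\le\lambda\omega'(\lambda)/\omega(\lambda)\le n/4$, we arrive at
$$\lambda^2\alpha'=\mu\alpha+O(\eps^\nu).$$
Hence $\alpha\alpha'>0$ when $|\alpha|=1$.

Consider the set of $\theta$ for which $|\alpha|$ first reaches $1$ with $\alpha=1$, and the corresponding set with $\alpha=-1$. By
transversality and continuous dependence, both are relatively open in $[-\theta_0,\theta_0]$. They are disjoint, and they contain $\theta_0$
and $-\theta_0$ respectively. Some $\theta$ therefore belongs to neither. The corresponding solution is global and trapped for all
$t\ge0$, and we keep it from now on. By \eqref{diss} and \eqref{trap},
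\begin{equation}\label{two}
\int_0^\infty\|u_t\|_2^2\,dt\le C,\qquad\|u(t)\|_{L^{p+1}(B_1)}\ge c\quad\text{whenever }\lambda(t)\le1.
\end{equation}

The scale $\lambda(t)$ must reach the value $1$. Otherwise \eqref{two} would hold for all $t$. Since $u$ is bounded by \eqref{sup}, a
sequence of time translates of $u$ would then converge to a positive steady state, contrary to Theorem C.

\smallskip
{\bf Step 4.} {\it Slow motion.} Let $N(t)=\|u(t)\|_{L^2(B_1)}$. We have $\|u-U_{[\lambda]}\|_{L^2(B_1)}\le C\|\phi\|\le C\eps\omega$. So
\eqref{om} gives, when $\lambda=\lambda(t)\le1$,
\begin{equation}\label{N}
c\,\omega(\lambda)\le N(t)\le2\|U_{[\lambda]}\|_{L^2(B_1)}.
\end{equation}
The right-hand side tends to $0$ as $\lambda\to0$. If $t_1<t_2\le t_1+1$ and $\lambda(t_2)\le1$, then by \eqref{diss} and \eqref{trap}
$$|N(t_2)-N(t_1)|\le\int_{t_1}^{t_2}\|u_t\|_2\,dt\le\delta(t_2)^{1/2}\le C\eps\,\omega(\lambda(t_2))\le\tfrac12N(t_2).$$
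Consequently,
\begin{equation}\label{slow}
N(t)\ge2^{-1-|t-t'|}N(t')\qquad\text{if $\lambda\le1$ between $t$ and $t'$.}
\end{equation}

{\bf Step 5.} {\it Passage to the limit.} Let $u_k$ be the solution obtained for $\lambda_0=1/k$. We shift it in time so that its scale
$\lambda_k$ first equals $1$ at $t=0$. It is then defined for $t\ge-T_k$. By \eqref{N}, $N_k(0)\ge c$ and $N_k(-T_k)\to0$. Hence
$T_k\to\infty$ by \eqref{slow}.

If $\lambda_k(t)<1$, there is $t'$ between $0$ and $t$ such that $\lambda_k(t')=1$ and $\lambda_k\le1$ between $t'$ and $t$. Then
\eqref{slow} gives $N_k(t)\ge c\,2^{-|t|}$. By \eqref{N}, $\lambda_k$ is thus bounded away from $0$ on each interval $[-T,T]$, uniformly
for large $k$. By \eqref{sup}, the functions $u_k$ are uniformly bounded on each strip $\R^n\times[-T,T]$.

A subsequence converges locally to a radial classical entire solution $u$, which is bounded on each such strip. By \eqref{two}, we have
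$u_t\in L^2(\R^n\times\R)$ and $\|u(t)\|_{L^{p+1}(B_1)}\ge c$ for all $t\le0$. In particular $u>0$, by the strong maximum principle. If
$u$ were bounded for $t\le0$, its translates along some sequence of times tending to $-\infty$ would converge to a positive steady state,
contrary to Theorem C.\qed

\end{document}
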